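\documentclass[10pt]{amsart}
\usepackage[a4paper, textwidth=130mm, textheight=230mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\vocab}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\graph}{\varGamma}
\newcommand{\alg}{\mathcal{A}_{\varGamma}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title[Leading terms in graph LP algebras]{Leading terms of cluster monomials in graph Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Pylyavskyy attached a Laurent phenomenon algebra to each directed graph and conjectured that its cluster monomials are a linear basis. Dantas e Moura, Telekicherla Kandalam, and Woodruff proved the conjecture by treating linear independence and spanning separately. In this paper, we obtain both from one comparison of leading terms. With generic coefficients, the algebra is a polynomial ring over \(\Z\), and the products of a cluster monomial with a monomial in the coefficients are unitriangular with respect to its ordinary monomials.
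\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

The cluster algebras of Fomin and Zelevinsky~\cite{FZ} come with distinguished generators, the \emph{cluster variables}, arranged in overlapping sets called \emph{clusters}. A product of variables from a single cluster is a \emph{cluster monomial}. For cluster algebras of finite type, the cluster monomials are a linear basis by work of Caldero and Keller~\cite{CK}.

In the \emph{Laurent phenomenon (LP) algebras} of Lam and Pylyavskyy~\cite{LP}, more general polynomials take the place of the exchange binomials of a cluster algebra. Each directed graph \(\graph\) gives an example, the \emph{graph LP algebra} \(\alg\) of~\cite{linearLP}. It has an initial variable \(X_v\) and a coefficient \(A_v\) for each vertex \(v\), and mutation replaces \(X_v\) by the variable \(y_v\) satisfying
\begin{equation}\label{eq:exchange}
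    X_v y_v = A_v + \sum_{v \to w} X_w.
\end{equation}

We give a short proof of Theorem~\ref{theorem:main}, which was conjectured in \cite[Conjecture~7.3]{linearLP} and first proved by Dantas e Moura, Telekicherla Kandalam, and Woodruff.

\begin{theo}[{\cite[Theorem~1.1]{DTW}}]\label{theorem:main}
For every directed graph \(\graph\) and every coefficient ring \(R\), the algebra \(\alg\) is a free \(R\)-module with the cluster monomials as a basis.
\end{theo}

The idea is to read \eqref{eq:exchange} as a formula for \(A_v\). The coefficient \(A_v\) then becomes a polynomial in the \(X\)'s and \(y\)'s with leading term \(X_v y_v\). The leading terms of the cluster monomials turn out to be exactly the monomials divisible by none of the products \(X_v y_v\), so the coefficients supply precisely what is missing. This proves Theorem~\ref{theorem:polynomial}, and Theorem~\ref{theorem:main} follows by extending scalars.

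\begin{theo}\label{theorem:polynomial}
The elements \(X_v\) and \(y_v\) are algebraically independent over \(\Z\). The products of a monomial in the \(A_v\) with a cluster monomial form a \(\Z\)-basis of the polynomial ring \(\Z[X_v, y_v : v \in V]\).
\end{theo}

The proof in \cite{DTW} has three parts. Linear independence comes from a comparison with Laurent monomials. The monomials in the noninitial variables are then expanded by an induction that rests on a count of multifunctions. The initial variables are brought in by a second induction, which rests on a sum over paths \cite[Lemma~4.7]{linearLP}.

The closest earlier work is that of Glew and Pylyavskyy~\cite[Section~2]{GP}. They note that \eqref{eq:exchange} is an invertible change of variables between the \(A_v\) and the \(y_v\). They also note that the cluster monomials with no factor \(X_v\) are unitriangular with respect to the monomials in the \(y_v\), which replaces the second part of the proof in \cite{DTW}. They handle products involving the \(X_v\) with a path identity, and quote Theorem~\ref{theorem:main} itself from \cite{DTW}. The step added here is to let the coefficients \(A_v\) take part in the triangularity. One argument then replaces all three parts, with no path identity and no separate treatment of independence and spanning.

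There are also precedents for acyclic cluster algebras. Berenstein, Fomin, and Zelevinsky~\cite{BFZ} construct bases from the monomials that avoid the product of an initial variable with its mutation; see \cite{DL} for an LP analogue. Geiss, Leclerc, and Schr\"oer~\cite{GLS} show that suitable noninvertible coefficients make these algebras polynomial rings. We do not use these results. Nor do we address the nonnegativity of expansions in cluster monomials, which is proved in \cite{DTW} for bidirected trees and in \cite{GP} for all graphs.

The paper has three further sections. Section~\ref{section:preliminaries} contains the definitions and two known elementary lemmas, which we prove in full. Section~\ref{section:triangularity} proves Theorem~\ref{theorem:polynomial}, and Section~\ref{section:basis} deduces Theorem~\ref{theorem:main}.

\section{Preliminaries and notation}\label{section:preliminaries}

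\subsection{Multisets}

All multisets are finite, and a set is regarded as a multiset without repetitions. We form \(U + T\), \(U - T\), and \(U \cap T\) by adding, subtracting, and taking the minimum of multiplicities. Two multisets are \vocab{disjoint} if their intersection is empty. The size \(|T|\) counts elements with multiplicity. Given ring elements \(z_v\), we write \(z^T = \prod_{v \in T} z_v\), again with multiplicity.

\subsection{Directed graph}

We fix a finite directed graph \(\graph\) with vertex set \(V\) and without loops or multiple edges. The edges \(v \to w\) and \(w \to v\) may both be present. By a \vocab{cycle} we mean a simple directed cycle of length at least two.

A nonempty set \(I \subset V\) is \vocab{strongly connected} if each of its vertices can reach every other by a directed path inside \(I\). The maximal strongly connected subsets of a set \(S \subset V\) partition \(S\). We call them the \vocab{components} of \(S\).

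Our running example has vertices \(1, 2, 3\) and edges \(1 \to 2\), \(2 \to 1\), \(2 \to 3\), and \(3 \to 1\). Its strongly connected sets are the singletons, \(\{1,2\}\), and \(\{1,2,3\}\).

\subsection{Nested collections}

A set or multiset \(\cN\) of strongly connected subsets of \(V\) is a \vocab{nested (multi)collection} if
\begin{enumerate}[label=\textup{(N\arabic*)}, ref=\textup{(N\arabic*)}]
    \item\label{N1} any two members are disjoint or one contains the other, and
    \item\label{N2} any pairwise disjoint members are the components of their union.
\end{enumerate}
Both conditions survive the deletion of members. The \vocab{sum} of \(\cN\) is the multiset of vertices \(\sum_{I \in \cN} I\).

Lemma~\ref{lemma:nested} appears as \cite[Lemma~2.1]{DTW}, and is a form of Zelevinsky's nested expansion \cite[Theorem~5.1]{Zel}.

\begin{lemm}\label{lemma:nested}
Every multiset \(T\) of vertices is the sum of exactly one nested multicollection, which we denote by \(\cN(T)\).
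\end{lemm}

\begin{proof}
We use induction on \(|T|\), the case \(T = \varnothing\) being clear. Let \(S\) be the set of vertices occurring in \(T\), and fix a component \(K\) of \(S\).

Suppose that \(\cN\) is nested with sum \(T\). Its distinct maximal members are pairwise disjoint by \ref{N1} and have union \(S\), so \(K\) is one of them by \ref{N2}. Deleting a copy of \(K\) leaves a nested multicollection with sum \(T - K\). Hence \(\cN = \cN(T - K) + \{K\}\), which proves uniqueness.

For existence, we check that \(\cN(T - K) + \{K\}\) is nested. Each member of \(\cN(T - K)\) is a strongly connected subset of \(S\), so it lies in \(K\) or is disjoint from \(K\). This gives \ref{N1}. For \ref{N2}, it suffices to consider pairwise disjoint members \(K, I_1, \dots, I_r\), with union \(W\). Since \(K \subset W \subset S\), the set \(K\) is a component of \(W\). The other components of \(W\) are those of \(W \setminus K\), and these are \(I_1, \dots, I_r\) because \(\cN(T - K)\) is nested.
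\end{proof}

In the running example, \(\cN(\{1,1,2\})\) has the two members \(\{1,2\}\) and \(\{1\}\).

\subsection{The \texorpdfstring{\(Y\)}{Y} Laurent polynomials}

The \vocab{coefficient ring} \(R\) is an integral domain containing elements \(A_v\), for \(v \in V\), that are algebraically independent over \(\Z\). (The definition of an LP algebra in \cite{LP, linearLP} asks that \(R\) be a unique factorization domain. Rings with zero divisors are treated in Remark~\ref{remark:zerodivisors}.) We work in the Laurent polynomial ring \(R[X_v^{\pm 1} : v \in V]\).

A \vocab{function on} \(I \subset V\) is a map \(f \colon I \to V\) such that, for each \(v \in I\), either \(f(v) = v\) or \(v \to f(v)\) is an edge. The weight of \(f\) at \(v\) is \(A_v / X_v\) in the first case and \(X_{f(v)} / X_v\) in the second. The \vocab{weight} of \(f\) is the product of its weights at all \(v \in I\). A \vocab{cycle of \(f\)} is a cycle all of whose edges have the form \(v \to f(v)\) with \(v \in I\). Distinct cycles of \(f\) share no vertex, and \(f\) is \vocab{acyclic} if it has no cycle.

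The Laurent polynomial \(Y_I\) is the total weight of the acyclic functions on \(I\). We put \(y_v = Y_{\{v\}}\). Thus \(y_v\) is the sum of all possible weights at \(v\), in agreement with \eqref{eq:exchange}.

Lemma~\ref{lemma:Y} is the expanded form of the determinant formula of Lam and Pylyavskyy \cite[Proposition~4.5]{linearLP}, and the proof by inclusion--exclusion is theirs.

\begin{lemm}\label{lemma:Y}
For every \(I \subset V\),
\begin{equation*}
    Y_I = \sum_{\cC} (-1)^{|\cC|}\, y^{I \setminus V(\cC)},
\end{equation*}
where \(\cC\) ranges over the sets of vertex-disjoint cycles inside \(I\), and \(V(\cC)\) is the set of vertices they cover. In particular, \(Y_I\) is \(y^I\) plus an integer combination of products of fewer than \(|I|\) of the \(y_v\).
\end{lemm}

\begin{proof}
Consider the functions on \(I\) that have every member of \(\cC\) as a cycle. They are prescribed on \(V(\cC)\), where the weights cancel around each cycle to give \(1\), and they are unrestricted elsewhere. Their total weight is therefore \(y^{I \setminus V(\cC)}\). So the right-hand side counts the weight of a function \(f\) with multiplicity \(\sum_{\cC} (-1)^{|\cC|}\), summed over all sets \(\cC\) of cycles of \(f\). This multiplicity is \(1\) if \(f\) is acyclic and \(0\) otherwise.
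\end{proof}

In the running example, \(Y_{\{1,2\}} = y_1 y_2 - 1\) and \(Y_{\{1,2,3\}} = y_1 y_2 y_3 - y_3 - 1\).

\subsection{Graph LP algebra and clusters}

As in \cite{DTW}, we take the description in \cite[Theorem~1.1]{linearLP} as our definition. The \vocab{graph LP algebra} \(\alg\) is the \(R\)-algebra generated by the \(X_v\) for \(v \in V\) and the \(Y_I\) for strongly connected \(I\). Its \vocab{clusters} are the sets
\begin{equation*}
    \{X_v : v \notin S\} \cup \{Y_I : I \in \cN\},
\end{equation*}
where \(S \subset V\) and \(\cN\) is maximal among the nested collections with union \(S\). A \vocab{cluster monomial} is a product, with repetitions allowed, of elements of one cluster.

Every nested collection extends to a maximal one with the same union. The cluster monomials are therefore the products \(X^U \prod_{I \in \cN} Y_I\), where \(\cN\) is a nested multicollection whose sum is disjoint from the multiset \(U\). By Lemma~\ref{lemma:nested}, these are the elements
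\begin{equation*}
    m(U, T) = X^U \prod_{I \in \cN(T)} Y_I,
\end{equation*}
where \(U\) and \(T\) are disjoint multisets of vertices.

\section{Triangularity}\label{section:triangularity}

This section proves Theorem~\ref{theorem:polynomial}. We compute the leading term of each proposed basis element and observe that every monomial occurs exactly once.

\begin{theo*}[Theorem~\ref{theorem:polynomial}, restated]
The elements \(X_v\) and \(y_v\) are algebraically independent over \(\Z\). The products \(A^B m(U, T)\), indexed by the triples \((B, U, T)\) of multisets of vertices with \(U \cap T = \varnothing\), form a \(\Z\)-basis of
\(\cP = \Z[X_v, y_v : v \in V]\).
\end{theo*}

\begin{proof}
By \eqref{eq:exchange},
\begin{equation}\label{eq:A}
    A_v = X_v y_v - \sum_{v \to w} X_w.
\end{equation}
So the ring \(\cP\), which is generated by the \(2|V|\) elements \(X_v, y_v\), contains the \(2|V|\) algebraically independent elements \(X_v, A_v\). Comparing transcendence degrees shows that its generators are algebraically independent.

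Grade \(\cP\) by total degree. By \eqref{eq:A} and Lemma~\ref{lemma:Y}, the elements \(A_v\) and \(Y_I\) lie in \(\cP\), and their parts of highest degree are \(X_v y_v\) and \(y^I\). Multiplying, we get
\begin{equation}\label{eq:leading}
    A^B m(U, T) = X^{B + U} y^{B + T} + (\text{terms of smaller degree}).
\end{equation}
Each monomial \(X^D y^E\) is the leading term in \eqref{eq:leading} for exactly one triple, namely
\begin{equation*}
    B = D \cap E, \qquad U = D - B, \qquad T = E - B.
\end{equation*}
Hence, for every \(d\), the products of degree at most \(d\) are expressed in the monomials of degree at most \(d\) by a square integer matrix. This matrix is unitriangular when the monomials are listed by degree, so it is invertible over \(\Z\). As \(d\) is arbitrary, the products form a \(\Z\)-basis of \(\cP\).
\end{proof}

In the running example, the monomial \(X_3^2 y_1^2 y_2 y_3\) gives \(B = U = \{3\}\) and \(T = \{1,1,2\}\). It is the leading term of
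\begin{equation*}
    A_3 \cdot X_3 Y_{\{1,2\}} Y_{\{1\}} = (X_3 y_3 - X_1)\, X_3\, (y_1 y_2 - 1)\, y_1.
\end{equation*}

As pointed out in \cite[Section~3]{DTW}, triangularity with respect to Laurent monomials does not give spanning, because the order involved has no minimal element. That difficulty is absent in \(\cP\), where only finitely many monomials lie below a given degree.

\section{Linear basis}\label{section:basis}

Theorem~\ref{theorem:polynomial} says that the cluster monomials are a basis of \(\cP\) over the subring \(R_0 = \Z[A_v : v \in V]\) of \(R\). It remains to pass from \(R_0\) to \(R\).

\begin{theo*}[Theorem~\ref{theorem:main}, restated]
The cluster monomials \(m(U, T)\) form an \(R\)-basis of \(\alg\).
\end{theo*}

\begin{proof}
The ring \(\cP\) contains all the generators of \(\alg\) by Lemma~\ref{lemma:Y}, so the cluster monomials span \(\alg\) over \(R\). Now take any \(k\) cluster monomials, and record their Laurent coefficients in the rows of a matrix over \(R_0\). The rows are independent over \(R_0\), so some \(k \times k\) minor is nonzero. Since \(R\) is a domain containing \(R_0\), the same minor shows that the rows are independent over \(R\).
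\end{proof}

\begin{rema}\label{remark:zerodivisors}
Although LP algebras are defined over domains, the formulas above make sense for any elements \(A_v\) of any commutative ring \(R\). Spanning always holds, by specializing Theorem~\ref{theorem:polynomial}. Independence needs some hypothesis: if \(\graph\) has a single vertex \(v\) and \(r A_v = 0\), then \(r y_v = 0\).

It is enough that no \(A_v\) be a zero divisor, as the argument of \cite[Section~3]{DTW} shows. Indeed, \(X^I Y_I\) is a polynomial in the \(X_v\) with constant term \(A^I\). So \(m(U, T)\) is \(A^T X^U / X^T\) plus Laurent terms of degree greater than \(|U| - |T|\). Given a nontrivial \(R\)-linear combination of cluster monomials, choose a term \(r\, m(U, T)\) with \(r \neq 0\) and \(|U| - |T|\) least. Distinct disjoint pairs give distinct Laurent monomials \(X^U / X^T\), so the coefficient of \(X^U / X^T\) in the combination is \(r A^T \neq 0\).
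\end{rema}

\end{document}
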